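# Automatic and sharp localization of invariant manifolds in coupled map lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the stable and non-resonant manifolds of a whiskered torus in a lattice system are spatially localized under hyperbolicity assumptions made only in the sup norm. The interaction may be any summable one, of any strength. The manifolds decay like the Green function of a killed random walk whose steps are distributed as the interaction, and this profile is optimal. Consequently, an even decay function is always inherited by the manifolds if and only if it satisfies Kesten's bound.

## 1. Introduction

A *decay function* [JL] is a function $\Gamma>0$ on $\mathbb Z^d$ with $\sum\Gamma\le1$ and $\Gamma*\Gamma\le\Gamma$. The $\Gamma$-norm of a matrix is $\sup|A_{ij}|/\Gamma(i-j)$.

**Previous results.** Blazevski and de la Llave [BL, Theorems 1 and 2] consider an analytic lattice map $F$ whose derivative is bounded in $\Gamma$-norm, and a localized whiskered torus such as those of [FLS]. They construct stable and non-resonant manifolds with decay $\Gamma$, on which the dynamics is conjugate to a polynomial. They assume that:

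- the invariant projections already have decay;
- $DF$ is invertible along the torus;
- the growth rates and non-resonance conditions hold in decay norms.

Manifolds with decay have also been obtained for hyperbolic sets of weakly coupled lattices [FLM], for tori of skew products [Be], for tori of weakly coupled pendula [GG], and for parabolic fixed points [BMS]. Berenguel and Fontich [BF] prove linearization theorems with decay, assuming either weak coupling or conditions on the spectrum in the $\Gamma$-norm algebra. To my knowledge, all these results need a perturbative setting or quantitative hypotheses in $\Gamma$-norm.

For a single linear operator more is known. Inverses inherit polynomial and stretched exponential decay, and exponential decay with a loss in the exponent [Ja, Ba, GL]; see [BM] for networks.

**What is new.**

1. Theorem A removes every decay hypothesis except the one on $F$. It allows any summable interaction, any invariant set, and finite smoothness. The manifold exists without invertibility of $DF$ along the contracting bundle.
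2. Theorem B shows that the decay profile in Theorem A is optimal for every even interaction.
3. Theorem C characterizes the even $\Gamma$ that are inherited without loss. The same condition characterizes inverse-closedness of the $\Gamma$-norm algebra.

The Gelfand–Raikov–Shilov (GRS) condition $\Gamma(ni)^{1/n}\to1$ is stated in [GR, Theorem 3.2] to be sufficient for inverse-closedness. Example 3 below shows that it is not sufficient for general weighted $\ell^\infty$ algebras.

Conjugating by weights is the idea of Combes and Thomas [CT]. The nonlinear step combines the Lyapunov–Perron method with the polynomial approximations of [L, CFL, HL]. The new ingredient is a family of weights adapted to an arbitrary interaction (Section 3).

## 2. Setting and results

### Decay

Let $Y$ be a Banach space and $X=\ell^\infty(\mathbb Z^d;Y)$, with norm $\|\cdot\|$. For $u\in X$, let $|u|$ be the function $i\mapsto|u_i|$. Inequalities between functions on $\mathbb Z^d$ are pointwise, and $|i|$ is the $\ell^1$ norm of $i\in\mathbb Z^d$.

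A $k$-linear map $M$ is *dominated by* a summable $g\ge0$ if
$$|M(u,v_2,\dots,v_k)|\le C\,(g*|u|)\,\|v_2\|\cdots\|v_k\|.$$
For $k=1$ this says that $M$ is represented by a matrix with $|M_{ij}|\le Cg(i-j)$.

Fix an even probability distribution $J$ on $\mathbb Z^d$ whose support generates $\mathbb Z^d$. Put
$$G_z=\sum_{n\ge0}z^nJ^{*n},\qquad 0<z<1.$$
We say that $M$ is **$J$-local** if it is dominated by some $G_z$. Any operator dominated by $\delta_0+J$ is $J$-local. An operator dominated by any summable function is therefore $J$-local for a suitable $J$.

### Dynamics

Let $T$ be a bijection of a set $\Theta$. A *family* consists of maps $H_\theta$, $\theta\in\Theta$, defined on a common ball about $0$, with $H_\theta(0)=0$. Constants and radii are always uniform in $\theta$, and balls may be shrunk. Fix an integer $r\ge2$. We treat two notions of *regular* family together.

- **(D)** The maps are $C^r$, with bounded derivatives up to order $r$, and $D^rH_\theta(x)\to D^rH_\theta(0)$ as $x\to0$, uniformly in $\theta$. No regularity in $\theta$ is assumed or claimed.
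- **(A)** $Y$ is complex, $\Theta$ is a finite or countable product of strips $\{|\operatorname{Im}\theta_n|<\rho_n\}/\mathbb Z$, and $T\theta=\theta+\omega$ with $\omega$ real. The maps are bounded and holomorphic in $x$ and in each $\theta_n$.

A regular family is dominated by $g$, or $J$-local, if its derivatives of orders $1,\dots,r$ are so, uniformly in $(\theta,x)$. In case (A), Cauchy estimates give the conditions of (D) for every $r$, and domination of the first derivative implies that of the others. For families of multilinear maps, regular means bounded and, in case (A), holomorphic in each $\theta_n$.

We study a regular family $f_\theta$ of maps of $X$. Write
$$A_\theta=Df_\theta(0),\qquad f^n_\theta=f_{T^{n-1}\theta}\circ\dots\circ f_\theta,\qquad A^n_\theta=Df^n_\theta(0).$$
For a torus, or any invariant set, with $F\circ K=K\circ T$, take
$$f_\theta(x)=F(K(\theta)+x)-K(T\theta).$$

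An *invariant bundle* is the range of a regular family of projections $q_\theta$ with $A_\theta q_\theta=q_{T\theta}A_\theta$. Maps defined on such a bundle are extended to $X$ by precomposing with its projection.

For invariant bundles $U,V$, we call $U\to V$ **$k$-nonresonant** if, for each regular family of $k$-linear maps $S_\theta:U_\theta^k\to V_{T\theta}$, the homological equation
$$(\mathcal HM)_\theta:=A_\theta M_\theta-M_{T\theta}(A_\theta\,\cdot\,,\dots,A_\theta\,\cdot\,)=S_\theta\tag{1}$$
has exactly one regular $k$-linear solution $M_\theta:U_\theta^k\to V_\theta$. The open mapping theorem then gives $\sup_\theta\|M_\theta\|\le C\sup_\theta\|S_\theta\|$.

The usual spectral conditions imply this property. Say that $U$ has *rates in* $[\lambda,\mu]$ if $\|A^n_\theta|_U\|\le C\mu^n$ and, when $\lambda>0$, the maps $A_\theta:U_\theta\to U_{T\theta}$ are invertible with $\|(A^n_\theta|_U)^{-1}\|\le C\lambda^{-n}$.

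**Lemma 1** (cf. [CFL, HL]). *Each of the following implies that $U\to V$ is $k$-nonresonant.*

1. *$U$ and $V$ are finite direct sums, with regular projections, of invariant bundles with rates in intervals $I_l$ and $I'_m$ respectively, and $I'_m\cap I_{l_1}\cdots I_{l_k}=\emptyset$ for all indices.*
2. *$\Theta$ is a point, and no product of $k$ elements of $\sigma(A|_U)$ lies in $\sigma(A|_V)$.*

*Proof.* In case 1, equation (1) splits into blocks. According as $I'_m$ lies above or below the product interval, iteration shows that the only bounded solution on a block is
$$\sum_{n\ge0}(A_\theta^{n+1})^{-1}S_{T^n\theta}\circ(A^n_\theta)^{\otimes k}
\quad\text{or}\quad
-\sum_{n\ge1}A^{n-1}_{T^{1-n}\theta}S_{T^{-n}\theta}\circ\big((A^n_{T^{-n}\theta})^{-1}\big)^{\otimes k}.$$
The inverses are taken on the relevant bundles, and the series converges geometrically. In case (A) the inverses are holomorphic in each $\theta_n$, because $q_\theta q_{\theta'}+(I-q_\theta)(I-q_{\theta'})$ trivializes a bundle for $\theta$ near $\theta'$.

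In case 2, composition with $A$ on the left and in each of the $k$ arguments gives $k+1$ commuting operators. Their spectra lie in $\sigma(A|_V)$ and $\sigma(A|_U)$ respectively. For commuting operators, $\sigma(x+y)\subset\sigma(x)+\sigma(y)$ and $\sigma(xy)\subset\sigma(x)\sigma(y)$ [R, Theorem 11.23]. Hence $0\notin\sigma(\mathcal H)$. ∎

### Main results

The hypotheses are as follows. Only the first involves decay.

- **(H1)** The family $f$ is regular and $J$-local.
- **(H2)** There is a splitting $X=E_\theta\oplus E'_\theta$ into invariant bundles, with projections $\Pi_\theta$ and $Q_\theta=I-\Pi_\theta$. The maps $A_\theta:E'_\theta\to E'_{T\theta}$ are invertible, and
$$\|A^n_\theta|_E\|\le Ca^n,\qquad\|(A^n_\theta|_{E'})^{-1}\|\le Cb^n.$$
Here $0<a<1$, $b>0$, and $a^{L+1}b<1$ for an integer $1\le L\le r-1$.
- **(H3)** $E\to E'$ is $k$-nonresonant for $1\le k\le L$, and $E'\to E$ is $1$-nonresonant.

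For a whiskered torus take $E=E^s$ and $E'=E^c\oplus E^u$. Then $ab<1$, so (H3) holds automatically by Lemma 1. In general $E\to E'$ is $k$-nonresonant whenever $a^kb<1$. Thus one may enlarge $b$ and $L$, at no cost except a larger $r$.

**Theorem A.** *Assume (H1)–(H3).*

*(a) The projections $\Pi_\theta$ are $J$-local. There is a regular $J$-local family $h_\theta:E_\theta\to E'_\theta$ with $Dh_\theta(0)=0$ such that, near $0$, $f_\theta$ maps the graph of $h_\theta$ into that of $h_{T\theta}$. Its germ is unique among regular families with this tangency and invariance, with or without decay.*

*Moreover, for every $\alpha\in(a,1)$ there are $z<1$ and $C$ such that, for small $s$ and all $n\ge0$,*
$$\big|D\big(f^n_\theta\circ(\Pi_\theta+h_\theta)\big)(s)\,u\big|\le C\alpha^n\,G_z*|u|.\tag{2}$$

*(b) Suppose also that $A_\theta$ is invertible on $X$ and $\|(A^n_\theta)^{-1}\|\le Cb^n$. Then the same manifolds have a regular $J$-local parameterization $W_\theta:E_\theta\to X$ with*
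$$f_\theta\circ W_\theta=W_{T\theta}\circ P_\theta,\qquad DW_\theta(0)=\Pi_\theta,\qquad DP_\theta(0)=A_\theta\Pi_\theta.$$
*Here $P_\theta:E_\theta\to E_{T\theta}$ is a regular $J$-local family of polynomials of degree at most $L$.*

*(c) If, in addition, $E\to E$ is $k$-nonresonant for $2\le k\le L$, one can take $P$ linear.*

Integrating the derivative bound gives $|W_\theta(s)|\le CG_z*|s|$, and likewise for $h$. So $K(\theta)+W_\theta(s)$ is localized near any set of sites near which $K(\theta)$ and $s$ are localized.

**Theorem B (optimality).** *For every $J$ and $z<1$ there is a real quadratic diffeomorphism $F$ of $\ell^\infty(\mathbb Z^d;\mathbb R^4)$ with the following properties.*

- *$DF$ is dominated by $\delta_0+J$ on bounded sets.*
- *$F$ has a whiskered circle supported at one site, whose invariant projections act site by site.*
- *Every point $\xi$ of its stable manifold that is not on the circle satisfies $|\xi|\ge c_\xi G_z$ for some $c_\xi>0$.*

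**Theorem C (no loss of decay).** *Let $\Gamma>0$ be even and summable, and $J=\Gamma/\sum\Gamma$. The following are equivalent.*

1. *For every $\varepsilon>0$ there is $C_\varepsilon$ such that*
$$J^{*n}\le C_\varepsilon(1+\varepsilon)^nJ\qquad\text{for all }n\ge0.\tag{K}$$
2. *Whenever a regular family $f$ is dominated by $\Gamma$ and satisfies (H2) and (H3), the families given by Theorem A are dominated by $\Gamma$.*
3. *Whenever an operator dominated by $\Gamma$ is invertible on $X$, its inverse is dominated by $\Gamma$.*

Condition (K) is known in the theory of heavy tails as Kesten's bound [FKZ]. It holds for the polynomial and stretched exponential weights of Example 1. For such $\Gamma$, the manifolds of [BL] therefore have full decay $\Gamma$ under sup-norm hypotheses alone. Taking $\Theta$ to be a point and $E=X$ gives a linearization theorem as in [BF], with the ordinary spectrum in place of the $\Gamma$-spectrum.

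## 3. Weights adapted to the interaction

**Lemma 2.** *For every $\delta>0$ there are $z<1$ and $C$ with $e^{-\delta|i|}\le CG_z(i)$ for all $i$.*

*Proof.* Let $t_i$ be the first time $n\ge0$ at which the $J$-random walk from $0$ visits $i$. Then $G_z(i)=\mathbb E[z^{t_i}]\,G_z(0)$. The function $\varphi_z(i)=-\log\mathbb E[z^{t_i}]$ is finite, nonnegative, even and nonincreasing in $z$. It is subadditive in $i$ by the strong Markov property. Hence
$$\gamma(i)=\lim_{z\uparrow1}\lim_{m\to\infty}\frac{\varphi_z(mi)}m$$
exists, satisfies $\gamma\le\varphi_z$ for all $z$, and extends to a seminorm on $\mathbb R^d$.

Suppose $\gamma\ne0$. By Hahn–Banach there is $v\ne0$ with $v\cdot i\le\gamma(i)$ for all $i$. Let $J_R$ be the restriction of $J$ to $|i|\le R$. Then
$$z^nJ_R^{*n}(i)e^{v\cdot i}\le G_z(0).$$
Summing over $|i|\le nR$, taking $n$-th roots and letting $n\to\infty$ gives $z\sum_iJ_R(i)e^{v\cdot i}\le1$. Now let $R\to\infty$ and $z\uparrow1$. Since $J$ is even, we get $\sum_iJ(i)\cosh(v\cdot i)\le1$. This is impossible, because the support of $J$ spans $\mathbb R^d$.

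So $\gamma=0$, and there are $z,m$ with $\varphi_z(me)\le\delta m$ for each coordinate vector $e$. Subadditivity gives $\varphi_z(i)\le\delta|i|+C$. ∎

For $\varepsilon>0$ consider the inequality
$$\sum_jJ(j)\,|w(i+j)-w(i)|\le\varepsilon\,w(i)\qquad(i\in\mathbb Z^d).\tag{3}$$
It holds for positive constants, and is preserved by translations and by convergent positive linear combinations. Let $\mathcal W_\varepsilon$ be the set of its solutions with $0<\inf w\le\sup w<\infty$.

**Lemma 3.** *For every $\varepsilon>0$, inequality (3) has a solution $g$ with $\delta_0\le g\le CG_z$ for some $z<1$.*

*Proof.* Put $g=G_\zeta*e^{-\delta|\cdot|}$. Then
$$g\ge\delta_0,\qquad J*g\le g/\zeta,\qquad g(i+j)\ge e^{-\delta|j|}g(i).$$
Using $|t|=t+2\max(-t,0)$, we obtain
$$\sum_jJ(j)|g(i+j)-g(i)|\le\Big[\frac1\zeta-1+2\sum_jJ(j)\big(1-e^{-\delta|j|}\big)\Big]g(i).$$
The bracket is at most $\varepsilon$ for $\zeta$ close to $1$ and $\delta$ small. By Lemma 2, $e^{-\delta|\cdot|}\le CG_z$ for some $z\in(\zeta,1)$. Comparing coefficients of $J^{*n}$ gives $G_\zeta*G_z\le(1-\zeta/z)^{-1}G_z$. ∎

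Weights act on $X$ by multiplication. For a $k$-linear map $M$ put
$$M^w(u,v_2,\dots,v_k)=w^{-1}M(wu,v_2,\dots,v_k),\qquad\|M\|_*=\sup_{w\in\mathcal W_\varepsilon}\|M^w\|.$$
We have $\|M\|\le\|M\|_*$, and $\|\cdot\|_*$ is submultiplicative on linear operators. For bounded $M$ and each fixed $w$, the norm $\|M^w\|$ is finite.

**Lemma 4.** *The following hold, with uniform constants for families.*

1. *If $\|M\|_*<\infty$ for some $\varepsilon>0$, then $M$ is $J$-local.*
2. *If $M$ is $J$-local, then $\|M\|_*<\infty$ for all small $\varepsilon$.*
3. *If $A$ is linear and $J$-local, then $\sup_{w\in\mathcal W_\varepsilon}\|A^w-A\|\to0$ as $\varepsilon\to0$.*
4. *If $A$ is $J$-local and has a bounded inverse on $X$, then $A^{-1}$ is $J$-local.*

*Proof.* 1. Given $u\in X$ and $t>0$, the weight $w=g*|u|+t$ lies in $\mathcal W_\varepsilon$ and satisfies $|u|\le w$. Hence
$$|M(u,v_2,\dots,v_k)|\le\|M\|_*\,w\,\|v_2\|\cdots\|v_k\|.$$
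Let $t\to0$ and use $g\le CG_z$.

2. By (3), $J*w\le(1+\varepsilon)w$. So $G_z*w\le(1-z(1+\varepsilon))^{-1}w$ when $z(1+\varepsilon)<1$.

3. Let $\beta_n=\sup_i\sum_jJ^{*n}(j)|w(i+j)/w(i)-1|$. The triangle inequality and (3) give $\beta_{n+1}\le\beta_n+\varepsilon(1+\beta_n)$, so $\beta_n\le(1+\varepsilon)^n-1$. The entries of $A^w-A$ are $A_{ij}(w(j)/w(i)-1)$. Therefore
$$\|A^w-A\|\le C\sum_nz^n\big((1+\varepsilon)^n-1\big)\longrightarrow0.$$

4. For small $\varepsilon$, part 3 and the Neumann series give $\|A^{-1}\|_*\le2\|A^{-1}\|$. Apply part 1. ∎

## 4. Linear estimates

Assume (H1)–(H3). Norms of families now include the supremum over $\theta$. We often omit $\theta$, and a subscript $T$ means evaluation at $T\theta$.

For part (a) of Theorem A, let $(V,q)=(E',Q)$. For parts (b) and (c) we also use $(V,q)=(X,I)$. Put
$$\Lambda^n_\theta=A^n_\theta\Pi_\theta,\qquad B^n_\theta=(A^n_\theta|_V)^{-1}q_{T^n\theta},\qquad\Lambda=\Lambda^1,\quad B=B^1.$$

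**Proposition 5.** *Let $a_1>a$ and $b_1>b$. For all sufficiently small $\varepsilon$:*

1. *$\|\Pi\|_*<\infty$.*
2. *$\|\Lambda^n\|_*\le Ca_1^n$ and $\|B^n\|_*\le Cb_1^n$ for all $n\ge0$.*
3. *If $k\le L$ and $E\to V$ is $k$-nonresonant, the solution of (1) satisfies $\|M\|_*\le C\|S\|_*$.*

*Proof.* Let $\eta=\sup_w\|A^w-A\|$, which tends to $0$ with $\varepsilon$. The constants below do not depend on $w$ or on small $\varepsilon$.

1. Put $\Delta=\Pi^w-\Pi$ and $\nu=\|\Delta\|$. From $A\Pi=\Pi_TA$ and its conjugate by $w$,
$$A\Delta-\Delta_TA=(A-A^w)\Pi^w-\Pi^w_T(A-A^w).$$
Multiply by projections on both sides and use the two order-one conditions in (H3). This gives
$$\|Q\Delta\Pi\|+\|\Pi\Delta Q\|\le C\eta(1+\nu).$$
Since $\Pi+\Delta$ is a projection, $\Delta=\Pi\Delta+\Delta\Pi+\Delta^2$. Hence $\Pi\Delta\Pi=-\Pi\Delta^2\Pi$ and $Q\Delta Q=Q\Delta^2Q$. Adding the four blocks and absorbing the term $C\eta\nu$, we get
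$$\nu\le C_1(\eta+\nu^2).$$
Thus $\nu$ cannot lie in the interval $(2C_1\eta,\,1/(2C_1)]$, which is nonempty for small $\eta$.

The weights $1-t+tw$, $0\le t\le1$, lie in $\mathcal W_\varepsilon$. Along this path $\nu$ is continuous, and it vanishes at $t=0$. Therefore
$$\|\Pi^w-\Pi\|\le2C_1\eta.\tag{4}$$

2. By (4), $\|\Lambda^w-\Lambda\|\le C\eta$. The identities $BA=q$, $AB=q_T$ and $B=qB=Bq_T$ give
$$B^w-B=B^w(q^w_T-q_T)+B^w(A-A^w)B+(q^w-q)B.$$
So $\|B^w-B\|\le C\eta(1+\|B^w\|)$. As $\|B^w\|$ is finite, it follows that $\|B^w-B\|\le C\eta$.

Choose $m$ with $\|\Lambda^m\|\le a_1^m/2$ and $\|B^m\|\le b_1^m/2$. For small $\varepsilon$ we then have $\|\Lambda^m\|_*\le a_1^m$ and $\|B^m\|_*\le b_1^m$. Submultiplicativity gives the claim.

3. We have $M=qM(\Pi\cdot,\dots,\Pi\cdot)$, so $M^w=q^wM^w(\Pi^w\cdot,\Pi\cdot,\dots,\Pi\cdot)$. Define
$$M'=qM^w(\Pi\cdot,\dots,\Pi\cdot).$$
This is a regular family $E^k\to V$, and (4) gives $\|M'-M^w\|\le C\eta\|M^w\|$. Conjugating (1) yields
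$$A^wM^w-M^w_T(A^w\cdot,A\cdot,\dots,A\cdot)=S^w.$$
Hence $\|\mathcal HM'-S^w\|\le C\eta\|M^w\|$. Nonresonance in the sup norm gives $\|M'\|\le C\|\mathcal HM'\|$, and so
$$\|M^w\|\le C\|S^w\|+C\eta\|M^w\|.$$
Absorb the last term and take the supremum over $w$. ∎

## 5. Proof of Theorem A

It suffices to treat $\alpha>a$ so close to $a$ that $\kappa:=\alpha^{L+1}$ satisfies $\kappa b<1$. Choose $a_1\in(a,\alpha)$ and $b_1>b$ with $\kappa b_1<1$. Fix $\varepsilon$ so small that Proposition 5 holds and Lemma 4(2) applies to the derivatives of $f$.

Call a regular family $H$ **tame** if $\sup_x\|D^kH(x)\|_*<\infty$ for $1\le k\le r$. We use the same definition on $X\times X$ and on $\mathcal S=\ell^\infty(\mathbb N;X\times X)$, with weights acting on every component.

The families $f$ and $\Pi$ are tame, and tame families on $X$ are $J$-local by Lemma 4. Sums, Taylor polynomials and compositions of tame families are tame. For compositions, use the chain rule and, in each term, use symmetry to put the factor containing the weighted argument first. Taylor estimates hold in $\|\cdot\|_*$, since they hold for each $w$.

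**Lemma 6.** *Let $\mathcal N$ be tame with $D\mathcal N(0)=0$. For small $\rho$, the maps $\mathrm{Id}-\mathcal N_\theta$ are injective on the ball of radius $\rho$, and have a tame family of inverses $\Xi_\theta$ on the ball of radius $\rho/2$.*

*Proof.* On a small ball, $\|D\mathcal N(\xi)\|_*\le C\|\xi\|\le1/2$. The contraction principle and the inverse function theorem give $C^r$ inverses. The Neumann series gives $\|D\Xi\|_*\le2$.

For $k\ge2$, $D^k\Xi$ is $D\Xi$ applied to a finite sum of terms
$$D^j\mathcal N(\Xi)(D^{k_1}\Xi,\dots,D^{k_j}\Xi),\qquad 2\le j\le k,\quad k_l<k.$$
Induction gives the tame bounds and the uniform continuity of $D^r\Xi$ at $0$. In case (A), $\Xi$ is a uniform limit of holomorphic Picard iterates. ∎

**Proposition 7.** *Let*
$$\Phi_\theta(s,y)=\big(\Lambda_\theta s+N_\theta(s,y),\ A_\theta q_\theta y+R_\theta(s,y)\big)\in E_{T\theta}\times V_{T\theta}$$
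*be a tame family on $X\times X$. Assume $DN(0)=DR(0)=0$ and $D_s^kR(0)=0$ for $k\le L$.*

*There is $\rho>0$ such that, for each $\theta$ and small $s$, exactly one orbit $(s_n,y_n)\in E_{T^n\theta}\times V_{T^n\theta}$ of $\Phi$ satisfies*
$$s_0=\Pi_\theta s,\qquad\sup_{n\ge0}\max\big(\alpha^{-n}\|s_n\|,\kappa^{-n}\|y_n\|\big)<\rho.\tag{5}$$
*The maps $s\mapsto(\alpha^{-n}s_n,\kappa^{-n}y_n)$ are tame, uniformly in $n$. The family $\psi_\theta(s):=y_0$ satisfies $D\psi(0)=0$, and $y_1=\psi_{T\theta}(s_1)$ for small $s$.*

*Proof.* Write $s_n=\alpha^n\sigma_n$, $y_n=\kappa^n\tau_n$ and $\xi_n=(\sigma_n,\tau_n)$. Set
$$\tilde N_m(\sigma,\tau)=\alpha^{-m}N_{T^m\theta}(\alpha^m\sigma,\kappa^m\tau),\qquad
\tilde R_m(\sigma,\tau)=\kappa^{-m}R_{T^m\theta}(\alpha^m\sigma,\kappa^m\tau).$$
Solve for $s_n$ forwards and for $y_n$ backwards, using $\kappa b<1$. A sequence satisfying (5) is an orbit exactly when
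$$\begin{aligned}
\sigma_n&=\alpha^{-n}\Lambda^n_\theta s+\sum_{m<n}\alpha^{m-n}\Lambda^{n-1-m}_{T^{m+1}\theta}\tilde N_m(\xi_m),\\
\tau_n&=-\sum_{m\ge n}\kappa^{m-n}B^{m+1-n}_{T^n\theta}\tilde R_m(\xi_m).
\end{aligned}$$
On $\mathcal S$ this reads
$$\xi=\iota s+\mathcal G\mathcal D(\xi),\qquad\mathcal D(\xi)_m=(\tilde N_m,\tilde R_m)(\xi_m).$$
The linear families $\iota$ and $\mathcal G$ are tame by Proposition 5(2), since $a_1<\alpha$ and $\kappa b_1<1$.

We check that $\mathcal D$ is tame. Applying $D_\sigma^iD_\tau^j$, with $i+j\ge1$, to $\tilde N_m$ produces the factor $\alpha^{m(i-1)}\kappa^{mj}\le1$. For $\tilde R_m$ the factor is $\alpha^{mi}\kappa^{m(j-1)}$, which is at most $1$ unless $j=0$ and $i\le L$. In that case Taylor's formula gives
$$\|D_s^iR(s,y)\|_*\le C\big(\|s\|^{L+1-i}+\|y\|\big),$$
and therefore
$$\|D^i_\sigma\tilde R_m\|_*\le C\alpha^{mi}\kappa^{-m}\big(\alpha^{m(L+1-i)}+\kappa^m\big)\le2C.$$

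At order $r\ge L+1$ all the factors are at most $1$. For any fixed $\xi$, the $r$-th derivatives of $(\tilde N_m,\tilde R_m)$ are continuous at $\xi_m$ uniformly in $m$. Indeed, for large $m$ the unscaled arguments are close to $0$, where (D) applies, and only finitely many $m$ remain. At $\xi=0$ this continuity is also uniform in $\theta$. In case (A), bounded maps into $\mathcal S$ with holomorphic components are holomorphic. So $\mathcal D$ is regular and tame, and $D\mathcal D(0)=0$.

Lemma 6 with $\mathcal N=\mathcal G\mathcal D$ gives the unique solution $\xi=\Xi(\iota s)$, which is tame. Its derivative at $0$ is $\iota$, whose $\tau$-components vanish, so $D\psi(0)=0$. The shifted orbit satisfies (5) for $(T\theta,s_1)$, and uniqueness gives $y_1=\psi_{T\theta}(s_1)$. ∎

### Part (a)

*Approximate graph.* For a family $p_\theta:E_\theta\to E'_\theta$ with $Dp(0)=0$, define the invariance error
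$$\mathcal E(p)(s)=Q_Tx'-p_T(x'),\qquad x'=f(\Pi s+p(s)).$$
Its linear term vanishes. Start with $p=0$. Suppose that $p$ is a tame polynomial and $\mathcal E(p)$ has no Taylor terms of degree below $k$, where $2\le k\le L$. The term of degree $k$ is a symmetric regular family $S:E^k\to E'_T$ with $\|S\|_*<\infty$.

Adding $M(s,\dots,s)$ to $p$ changes this term by $\mathcal HM$ and leaves lower terms unchanged. Solve $\mathcal HM=-S$. The solution is symmetric by uniqueness, and tame by Proposition 5(3). By induction we obtain a tame polynomial $p$ of degree at most $L$ with $\mathcal E(p)=O(\|s\|^{L+1})$.

*Exact graph.* Put
$$\Phi(s,y)=\big(\Pi_Tx',\ Q_Tx'-p_T(x')\big),\qquad x'=f(\Pi s+p(s)+Qy).$$
On $E\times E'$ this is $f$ in the coordinates $x=s+p(s)+y$. Proposition 7 applies with $V=E'$. Thus $h=p+\psi$ is tame, $Dh(0)=0$, and the graphs of $h$ are invariant. Moreover,
$$f^n_\theta(\Pi s+h(s))=s_n+p_{T^n\theta}(s_n)+y_n.$$
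After multiplication by $\alpha^{-n}$, the right side is tame uniformly in $n$. Lemma 4(1) gives (2) and the $J$-locality of $\Pi$ and $h$.

*Uniqueness.* Let $\tilde h$ be regular, with $D\tilde h(0)=0$ and $\mathcal E(\tilde h)=0$. Injectivity of $\mathcal H$ in degrees $2,\dots,L$ shows successively that its Taylor terms are those of $p$. So $\tilde h-p=O(\|s\|^{L+1})$.

On its graph the dynamics is $s_{n+1}=\Lambda s_n+O(\|s_n\|^2)$. Choose $m$ with $\|\Lambda^m\|\le\alpha^m/2$. Near $0$, the $m$-th iterate reduces norms by a factor $\alpha^m$ or better. Hence, for small $s_0$,
$$\|s_n\|\le C\alpha^n\|s_0\|,\qquad\|y_n\|\le C\kappa^n\|s_0\|^{L+1}.$$
The orbit satisfies (5), so $\tilde h-p=\psi$ near $0$.

### Parts (b) and (c)

We first find tame polynomials $W^0$ and $P$, with linear parts $\Pi$ and $\Lambda$, such that
$$f\circ W^0-W^0_T\circ P=O(\|s\|^{L+1}).\tag{6}$$

For (b), take $W^0=\Pi+p$, and let $P$ be the Taylor polynomial of degree $L$ of $\Pi_Tf\circ W^0$. Then (6) follows from $\mathcal E(p)=O(\|s\|^{L+1})$.

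For (c), take $P=\Lambda$ and start from $W^0=\Pi$. Adding a term $M$ of degree $k\ge2$ to $W^0$ changes the degree $k$ term of the left side of (6) by $\mathcal HM$. Since $E\to E$ and $E\to E'$ are $k$-nonresonant, so is $E\to X$. Proposition 5(3) lets us remove the terms of degrees $2,\dots,L$ by tame corrections, as before.

In both cases apply Proposition 7, with $V=X$, to
$$\Phi(s,y)=\big(P(s),\ f(W^0(s)+y)-W^0_T(P(s))\big).$$
The family $W=W^0+\psi$ is tame. The relation $y_1=\psi_T(s_1)$ says exactly that $f\circ W=W_T\circ P$.

Finally, by Lemma 6, $s\mapsto Qs+\Pi W(s)$ has a tame local inverse, and this inverse preserves $E$. Hence the images of $W$ are locally a regular family of invariant graphs tangent to $E$. By uniqueness they are the graphs of $h$. ∎

## 6. Optimality and the no-loss criterion

**Proof of Theorem B.** Write points as $(x,y,v)$ with $x_i,y_i\in\mathbb R$ and $v_i\in\mathbb R^2$. Let $\mathcal R$ rotate every $v_i$ by $2\pi\omega$. Put $c=2/(1-z)$ and
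$$\mathcal Ly=\tfrac14y+c\,(y-zJ*y),\qquad F(x,y,v)=\big(\tfrac12x,\ \mathcal Ly-c\,x^2,\ \mathcal Rv\big),$$
where $x^2$ is the sitewise square. The Neumann series gives
$$\|\mathcal L^{-1}\|\le\big(\tfrac14+c(1-z)\big)^{-1}=\tfrac49.$$
So $F$ is a diffeomorphism, and $DF$ is dominated by $\delta_0+J$ on bounded sets.

Let $K(\theta)$ have $v_0=(\cos2\pi\theta,\sin2\pi\theta)$ and all other coordinates zero. This circle is whiskered, with stable, unstable and centre directions $x$, $y$ and $v$. Hypotheses (H2) and (H3) hold with $a=1/2$ and $b=1$.

Since $(\delta_0-zJ)*G_z=\delta_0$, the variable $\tilde y=y-G_z*x^2$ evolves by $\tilde y\mapsto\mathcal L\tilde y$. Its forward orbit is bounded only if $\tilde y=0$. The stable manifold is therefore
$$\{(x,\ G_z*x^2,\ v):\ (0,0,v)\text{ lies on the circle}\}.\tag{7}$$
A point of (7) off the circle has $x_j\ne0$ for some $j$. By the subadditivity of $\varphi_z$ from Lemma 2,
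$$y_i\ge x_j^2G_z(i-j)\ge x_j^2e^{-\varphi_z(j)}G_z(i).\qquad∎$$

**Proof of Theorem C.** Summing a geometric series shows that (K) implies
$$G_z\le C_z\Gamma\qquad\text{for every }z<1.\tag{8}$$
Conversely (8) implies (K), because $z^nJ^{*n}\le G_z$.

Given (8), statement 2 follows from Theorem A and statement 3 from Lemma 4(4). If statement 2 holds, apply it to (7). There $\partial h_i/\partial x_j=2G_z(i-j)x_j$, which gives (8). If statement 3 holds, apply it to convolution by $\delta_0-zJ$. Its inverse is convolution by $G_z$, which again gives (8). ∎

**Example 1: (K) holds** for $\Gamma(i)=(1+|i|)^{-\beta}e^{-c|i|^\gamma}$ with $\beta>d$, $c\ge0$ and $0<\gamma<1$.

One of $|j|$ and $|i-j|$ is at least $|i|/2$, and $|\cdot|^\gamma$ is subadditive. Hence
$$\Gamma(j)\Gamma(i-j)\le2^\beta\,\Gamma(i)\big[(1+|j|)^{-\beta}+(1+|i-j|)^{-\beta}\big].$$
So a multiple of $\|u\|_\Gamma=\sup|u|/\Gamma$ is the norm of a commutative Banach algebra under convolution.

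Split $J=J_R+J'$, with $J_R$ the restriction to $|i|\le R$. Since $J_R^{*n}\le1$ is supported in $|i|\le nR$, we have $\|J_R^{*n}\|_\Gamma\le e^{o(n)}$. So $J_R$ has spectral radius at most $1$. The displayed inequality gives $\|J'*J'\|_\Gamma\to0$ as $R\to\infty$, so the spectral radius of $J'$ tends to $0$. The spectral radius is subadditive in a commutative algebra, so that of $J$ is at most $1$. This is (K).

**Example 2: exponential and finite-range interactions.** Suppose $J$ has an exponential moment. For each $z<1$ there is $\delta>0$ with $z\sum_iJ(i)e^{\delta|i|}<1$, so $G_z$ decays exponentially. Theorem A then gives exponential localization. By Lemma 2 and Theorem B, the exponent has no positive lower bound depending only on $J$. In particular (K) fails.

**Example 3: a decay function on $\mathbb Z$ that satisfies GRS but not (K).** Let $\mu_1$ be the probability distribution proportional to $(1+|i|)^{-2}$. Let $\mu_2(\pm j!)=2^{-j-1}$ for $j\ge1$. Put $\mu=(\mu_1+\mu_2)/2$ and
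$$\Gamma=c_0\sum_{n\ge0}\frac{2^{-n}}{(n+1)^2}\,\mu^{*n}.$$
Since $\sum_{k=0}^n(k+1)^{-2}(n-k+1)^{-2}\le C(n+1)^{-2}$, this is an even decay function for small $c_0$. Also $\Gamma(i)\ge c(1+|i|)^{-2}$, so GRS holds.

Convolution by $\delta_0-\frac34\mu$ is dominated by $\Gamma$. Its inverse, on every $\ell^p$, is convolution by $H=\sum_n(3/4)^n\mu^{*n}$. We show that $H/\Gamma$ is unbounded.

Fix $n$, and let $i_j=n\cdot j!$ with $j\ge2n$. Then
$$H(i_j)\ge(3/4)^n\,2^{-(j+2)n}.$$
A sum of fewer than $n$ steps drawn from $\mu_2$ is a multiple of $(j+1)!$ plus a number of modulus at most $(n-1)j!$. It therefore differs from $i_j$ by at least $j!$. So a $\mu$-walk that reaches $i_j$ in $m<n$ steps must contain a $\mu_1$-step of length at least $j!/n$. Thus $\mu^{*m}(i_j)\le C_n/j!$ for $m<n$, and
$$\Gamma(i_j)\le C_n'/j!+c_0(2/3)^nH(i_j).$$
Hence $\limsup_{j\to\infty}\Gamma(i_j)/H(i_j)\le c_0(2/3)^n$. As $n$ is arbitrary, $H/\Gamma$ is unbounded. All three statements of Theorem C fail for this $\Gamma$.

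## 7. Complements

**Unstable manifolds.** Suppose the $A_\theta^{-1}$ are uniformly bounded. Lemma 4, and Lemma 6 applied to $A_\theta^{-1}f_\theta$, show that the local inverses $f_\theta^{-1}$ are $J$-local. Theorem A applied to them gives unstable manifolds, with no decay assumption on $F^{-1}$.

**Flows** (cf. [BL, Theorem 3]). Let $Z$ be a bounded analytic vector field on a uniform neighbourhood of an invariant torus in setting (A), with $DZ$ uniformly $J$-local. Let $\phi_t$ be its flow, so that $\phi_t(K(\theta))=K(\theta+t\omega)$. Gronwall's inequality for the variational equation conjugated by $w$ gives $\|D\phi_t\|_*\le e^{C|t|}$. Hence $\phi_t$ is $J$-local near the torus.

Suppose the splitting is invariant under the linearized flow and $\phi_1$ satisfies (H2) and (H3). Theorem A applies to $\phi_1$. For fixed $t$, the inverse function theorem shows that the images of the resulting graphs under $\phi_t$ are locally regular graphs tangent to $E$. They are $\phi_1$-invariant, because $\phi_t$ commutes with $\phi_1$. By uniqueness, the manifolds are locally invariant under the whole flow.

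**Decay functions that fail (K).** By Theorem C, exact decay $\Gamma$ then requires extra hypotheses. Suppose that $f$ is dominated by $\Gamma$ and, as in [BL], that the projections and rates in (H2) and Lemma 1(1) are controlled in $\Gamma$-norm. For parts (b) and (c), assume the same of the bound on $(A_\theta^n)^{-1}$.

Replace $\mathcal W_\varepsilon$ by the set of weights with $\Gamma*w\le2w$. Testing with $w=|u|+\Gamma*|u|+t$ shows that $\|\cdot\|_*$ is equivalent to the best constant of domination by $\Gamma$. The conclusions of Proposition 5 hold by assumption and by the series in Lemma 1. Section 5 then applies unchanged and gives decay $\Gamma$.
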